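# Convergence to the dynamical $\Phi^4_3$ model under a logarithmically small quintic perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $\partial_tu=\Delta u-\mu_\varepsilon u^5+\widetilde C_\varepsilon u^3+C_\varepsilon u+\xi_\varepsilon$ on $\mathbb T^3$, in which the quintic term is scaling critical. Chen and Kusuoka proved local convergence to the dynamical $\Phi^4_3$ model for $\mu_\varepsilon=\varepsilon^\alpha$, $5/6<\alpha<1$. We prove convergence on every bounded time interval whenever $|\mu_\varepsilon|\le|\log\varepsilon|^{-A}$, where $A$ is an absolute constant. This covers all $\alpha>0$, as well as couplings that vanish more slowly than every power of $\varepsilon$. We also show that the explicit counterterms of Chen and Kusuoka suffice for all $\alpha>2/3$.

## 1. Introduction

### 1.1 Setting

Let $\xi$ be space-time white noise on $\mathbb M=\mathbb R\times\mathbb T^3$, where $\mathbb T=\mathbb R/\mathbb Z$. We identify functions on $\mathbb M$ with periodic functions on $\mathbb R^4$. Fix a real, even $f\in C_c^\infty(\mathbb R^3)$ with $f(0)=1$, and put
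$$\xi_\varepsilon=\sum_{k\in\mathbb Z^3} f(\varepsilon k)\hat\xi(t,k)e^{2\pi ik\cdot x}.$$
Let $G$ be the fundamental solution of $\mathcal L=\partial_t-\Delta+1$ on $\mathbb R^4$. Put $X=G*\xi$ and $X_\varepsilon=G*\xi_\varepsilon$, and let $\Gamma$ be the covariance function of $X_\varepsilon$. Define
$$\sum_kH_k(u;\delta)\frac{x^k}{k!}=e^{xu-\delta x^2/2},\qquad H_k(u)=H_k(u;\Gamma(0)),\qquad I_k=k!\int_{\mathbb R^4}G\,\Gamma^k .$$
Fix $\gamma\in(\frac12,\frac23)$. Let $\mathcal C^{-\gamma}$ be the completion of $C^\infty(\mathbb T^3)$ in the Besov norm
$$\|u\|_{-\gamma}=\sup_{0<r\le1}r^\gamma\|e^{r^2\Delta}u\|_\infty .$$

The only result on singular SPDEs that we use is the standard one for the cubic equation.

**Theorem A** (Hairer [H], Catellier–Chouk [CC], Mourrat–Weber [MW]). *Let $\lambda_\varepsilon\to\lambda>0$, $\kappa_\varepsilon\to\kappa$ and $h_\varepsilon\to0$ be real numbers. Let $w_\varepsilon(0)$ be smooth random functions converging to $u_0$ in probability in $\mathcal C^{-\gamma}$. Then, for every $T$, the solutions of*
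$$\partial_tw_\varepsilon=\Delta w_\varepsilon-\lambda_\varepsilon H_3(w_\varepsilon)+(\kappa_\varepsilon-9\lambda_\varepsilon^2I_2)w_\varepsilon+h_\varepsilon+\xi_\varepsilon$$
*converge in probability in $C([0,T];\mathcal C^{-\gamma})$. The limit $\Phi^{\lambda,\kappa}(u_0)$, the dynamical $\Phi^4_3$ model, depends only on $\lambda,\kappa,u_0$ and $\xi$.*

Convergence of the enhanced noise and continuity of the solution map are in [H, CC], and non-explosion is in [MW]. The varying parameters are covered by this continuity. Indeed, $\lambda_\varepsilon$ can be scaled into the amplitude of the noise, $\kappa_\varepsilon$ shifts the second renormalisation constant, and $h_\varepsilon$ shifts $X_\varepsilon$ by a constant.

We ask for which $\mu=\mu_\varepsilon\to0$ the same limit is obtained, with suitable constants, from
$$\partial_tu_\varepsilon=\Delta u_\varepsilon-\mu u_\varepsilon^5+\widetilde C_\varepsilon u_\varepsilon^3+C_\varepsilon u_\varepsilon+\xi_\varepsilon .\tag{1.1}$$

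### 1.2 Previous results

The case $\mu\asymp\varepsilon$ is the weak universality theorem of Hairer and Xu [HX]; see also [FG, EX, ZZ].

Chen and Kusuoka [CK] treat $\mu=\varepsilon^\alpha$ for $5/6<\alpha<1$. Their equation is
$$\partial_tu_\varepsilon=\Delta u_\varepsilon-\mu H_5(u_\varepsilon)-\lambda_\varepsilon H_3(u_\varepsilon)-(9\lambda_\varepsilon^2I_2+20\lambda_\varepsilon\mu I_3+25\mu^2I_4)u_\varepsilon+\xi_\varepsilon .\tag{1.2}$$
In their notation the three mass terms are $9\lambda_\varepsilon^2C^{(2)}_\varepsilon$, $6D_{\varepsilon,\alpha}$ and $9B_{\varepsilon,\alpha}$. They prove convergence of local solution germs, assuming that $u_\varepsilon(0)-X_\varepsilon(0)$ converges in a Hölder space of positive index.

Duch's general universality theorem [D] allows a microscopic nonlinearity whose size is any positive power of $\varepsilon$. For (1.1) this corresponds to $\mu=\varepsilon^\alpha$ with any $\alpha>0$. Under its own assumptions on the noise, that theorem gives convergence in law, locally in time, for data close to a truncated perturbative stationary solution. The recent result [GT] for long-range noise also relies on positive powers of $\varepsilon$.

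In all these works the power of $\varepsilon$ makes the problem subcritical, so an expansion of fixed finite order suffices. I know of no result for (1.1) in which $\mu$ decays more slowly than every power. Logarithmic couplings have been treated for other critical equations, with Gaussian limits. The closest works are [GR, DS], on the linear four-dimensional Anderson model.

### 1.3 New results

Put $N=\lceil\log(1/\varepsilon)\rceil$. We take initial data
$$u_\varepsilon(0)=\theta X_\varepsilon(0)+v_\varepsilon,\qquad\theta\in\{0,1\}.$$
Here $v_\varepsilon$ are continuous random functions, which may depend on $\xi$ arbitrarily. We assume that, in probability,
$$v_\varepsilon\to v_0\ \text{ in }\mathcal C^{-\gamma},\qquad o_\varepsilon:=\sup_{|x-x'|\le1/N}|v_\varepsilon(x)-v_\varepsilon(x')|\to0 .\tag{1.3}$$
This holds if $v_\varepsilon\to v_0$ uniformly, in probability. So the data of [CK] are included, and so is any fixed continuous initial condition. It also holds for $v_\varepsilon=e^{\Delta/N}v_0$ with any $v_0\in\mathcal C^{-\gamma}$, since then $o_\varepsilon\le CN^{(\gamma-1)/2}\|v_0\|_{-\gamma}$.

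**Theorem 1.** *There are polynomials*
$$a(\mu)=\sum_{j=2}^Na_j\mu^j,\qquad b(\mu)=\sum_{j=2}^Nb_j\mu^j,\qquad c(\mu)=\sum_{j=1}^{N-1}c_j\mu^j,$$
*with deterministic coefficients depending only on $\varepsilon$ and $f$, such that the following holds. Let $\lambda_\varepsilon\to\lambda>0$ and $\kappa_\varepsilon\to\kappa$, and let $\mu=\mu_\varepsilon\in\mathbb R$ satisfy*
$$|\mu|\le|\log\varepsilon|^{-15000}.$$
*Let $u_\varepsilon$ be the maximal solution, with initial data as above, of*
$$\partial_tu_\varepsilon=\Delta u_\varepsilon-\mu H_5(u_\varepsilon)-\big(\lambda_\varepsilon+a(\mu)\big)H_3(u_\varepsilon)+\big(\kappa_\varepsilon-9\lambda_\varepsilon^2I_2-b(\mu)-\lambda_\varepsilon c(\mu)\big)u_\varepsilon+\xi_\varepsilon .\tag{1.4}$$
*Then, for every $T<\infty$, the probability that $u_\varepsilon$ exists on $[0,T]$ tends to one, and*
$$u_\varepsilon\to\Phi^{\lambda,\kappa}(\theta X(0)+v_0)\quad\text{in probability in }C([0,T];\mathcal C^{-\gamma}).$$

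Equation (1.4) has the form (1.1), with only cubic and linear counterterms.

**Corollary 2.** *Let $\mu=\varepsilon^\alpha$.*

1. *For every $\alpha>0$, Theorem 1 remains true if the terms with $j>2/\alpha$ are omitted from $a,b,c$.*
2. *For $\alpha>2/3$, the conclusion of Theorem 1 holds, with $\kappa=0$, for equation (1.2).*

The exponent $15000$ is not optimised. I do not prove convergence for an arbitrary sequence $\mu_\varepsilon\to0$.

### 1.4 Method

We use the renormalisation group approach of Kupiainen [K], in the form of Polchinski's flow equation [P] developed by Duch. The effective force, the inductive scheme and the remainder equation come from [D, DGR]. An expansion to order $|\log\varepsilon|$ is also used, with different methods, in [DS].

Two ingredients let us reach logarithmic couplings. The first is an averaging lemma which loses only a fixed power of $N$ at each inductive step. It bounds the terms of order $n\le N$ by $N^{O(n)}$, so the expansion to order $N$ has an error smaller than every power of $\varepsilon$. The second is a construction that turns solutions of the cubic equation into sub- and supersolutions of (1.4). As a result, we need no stability theory for the critical equation.

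## 2. Norms and kernels

Fix $T\ge1$, and let $\mathbf 1$ be the indicator of $[0,T]\times\mathbb T^3$. Put
$$K=N^{61},\qquad L=K^{-40}.$$
Throughout, $\varepsilon$ is sufficiently small. In particular $e^{-N}\le\varepsilon\ll L\ll1/N$ and $|\mu|\le L^6$.

Constants $C$ may depend on $T,f,\gamma$ and the families $(\lambda_\varepsilon),(\kappa_\varepsilon)$. They never depend on $\varepsilon$, on scales, on moment exponents, or on the order of the expansion. We write $\mathbb E_pY=(\mathbb E|Y|^p)^{1/p}$.

For $z=(t,x)$ let $|z|=\max(|t|^{1/2},|x|_\infty)$. The closed ball $B(z,r)$ has volume $16r^5$. For $k\in\mathbb N_0^4$ let $|k|$ be its length, and let $[k]=2k_0+k_1+k_2+k_3$.

### 2.1 Norms

Let $\|\psi\|_{C_s}=\max_{|k|\le5}s^{[k]}\|\partial^k\psi\|_\infty$. For $\phi\in C_b(\mathbb M)$ and $s\ge\varepsilon$, define
$$\|\phi\|_s=s^{1/2}\inf_{\phi=\phi'+\phi''}\Big(\|\phi'\|_{C_s}+(s/\varepsilon)^3\|\phi''\|_\infty\Big).$$
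The small rough part $\phi''$ will accommodate the tails of the mollifier.

For bounded measurable $g$, define
$$[g]_\sigma=\sup_{\tau,\psi}\ \sigma^{-5}\Big|\int_{t\le\tau}g\psi\Big|,\qquad |g|_s=\max\Big\{\varepsilon^{5/2}\|g\|_\infty,\ \sup_{\varepsilon\le\sigma\le s}\sigma^{5/2}[g]_\sigma\Big\}.$$
The first supremum is over $\tau\in\mathbb R$ and over $\psi$ supported in a ball of radius $\sigma$ with $\|\psi\|_{C_\sigma}\le1$.

For an $m$-linear map $Q$ from $C_b(\mathbb M)^m$ to bounded functions, let
$$|Q|_s=\sup\{|Q(\phi_1,\dots,\phi_m)|_s:\ \|\phi_i\|_s\le1\}.$$
When $m=0$, $Q$ is a function. Put $\Pi_m(\phi_1,\dots,\phi_m)=\mathbf 1\,\phi_1\cdots\phi_m$.

If $\psi$ is supported in a ball of radius $r\ge s$, a partition of unity at scale $s$ gives
$$\Big|\int_{t\le\tau}g\psi\Big|\le Cr^5\|\psi\|_{C_s}[g]_s.\tag{2.1}$$
In particular $[g]_r\le C[g]_s$. From this and the definitions, for $\varepsilon\le s\le\ell$,
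$$\|\phi\|_\infty\le s^{-1/2}\|\phi\|_s,\qquad\|\phi\|_s\le(s/\ell)^{1/2}\|\phi\|_\ell,\qquad|g|_\ell\le C(\ell/s)^{5/2}|g|_s.\tag{2.2}$$
Consequently, with $C$ independent of $m$,
$$|Q|_\ell\le C(\ell/s)^{(5-m)/2}|Q|_s,\qquad|\Pi_m|_\ell\le C\ell^{(5-m)/2}.\tag{2.3}$$

### 2.2 The heat kernel

Fix a smooth $\chi:\mathbb R^4\to[0,1]$ that is even in $x$, equals $1$ on $B(0,\frac14)$, and is supported in $B(0,\frac12)$. Set
$$\chi_s(t,x)=\chi(t/s^2,x/s)\quad(s\ge2\varepsilon),\qquad\chi_s=\tfrac{s-\varepsilon}{\varepsilon}\chi_{2\varepsilon}\quad(\varepsilon\le s\le2\varepsilon).$$
Let $G_s=\chi_sG$. Then $G_\varepsilon=0$, and $G_s$ is supported in $B(0,s)\cap\{t\ge0\}$. A dot denotes $\partial_s$. We use the standard bound
$$|\partial^kG(z)|\le C_k|z|^{-3-[k]}(1+|z|)^{-10}.\tag{2.4}$$
For $s\ge2\varepsilon$, the kernel $J_s=\mathcal L(G-G_s)$ is smooth and supported in $B(0,s)$, and
$$|\partial^kJ_s|\le C_ks^{-5-[k]},\qquad G-G_s=J_s*G.\tag{2.5}$$

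**Lemma 3.** *For bounded $g$ and $s\in(\varepsilon,L]\setminus\{2\varepsilon\}$,*
$$\|\dot G_s*g\|_s\le Cs^{-1}|g|_s,\qquad\|J_L*g\|_\infty+\sup_t\|(G_L*g)(t)\|_{-\gamma}\le CL^{-5/2}|g|_L .$$

*Proof.* For $s>2\varepsilon$ we have $|\partial^k\dot G_s|\le C_ks^{-4-[k]}$, so $\|\dot G_s*g\|_{C_s}\le Cs[g]_s$. For $s<2\varepsilon$ we have $\|\dot G_s*g\|_\infty\le C\varepsilon\|g\|_\infty$. This proves the first bound. The bound on $J_L*g$ follows from (2.5).

Since $G_L*g=G*g-G*J_L*g$, it remains to estimate $G*g$. We have
$$e^{r^2\Delta}(G*g)(t,x)=e^{r^2}\int_{t'\le t}G(t+r^2-t',x-x')\,g(t',x')\,dt'dx' .$$
Decompose $G$ into a Schwartz function and dyadic pieces supported in $B(0,\sigma)$, $\sigma=2^{-j}$, with $C_\sigma$-norm at most $C\sigma^{-3}$. Only pieces with $\sigma\ge r$ contribute, and each contributes at most $C\sigma^2[g]_\sigma$. The Schwartz part contributes at most $C[g]_1$.

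For all $\sigma\in(0,1]$ we have $[g]_\sigma\le C(\sigma L)^{-5/2}|g|_L$. The sum is therefore at most $Cr^{-1/2}L^{-5/2}|g|_L$. ∎

### 2.3 The Gaussian field

Write $\xi_\varepsilon=\rho_\varepsilon*_x\xi$, where $\rho_\varepsilon=\varepsilon^{-3}\rho(\cdot/\varepsilon)$ and $\rho$ is an even Schwartz function. Put $\mathcal K=G*_x\rho_\varepsilon$ and $\xi^\theta=(1_{t>0}+\theta1_{t\le0})\xi$. Fix a smooth $\vartheta(t)$ equal to $1$ on $[0,T]$ and supported in $[-1,T+1]$. Define
$$Z=\vartheta\,(\mathcal K*\xi^\theta),\qquad Z_s=\vartheta\,((\chi_s\mathcal K)*\xi^\theta).$$
Then $\mathcal LZ=\xi_\varepsilon$ for $0<t<T$, and $Z(0)=\theta X_\varepsilon(0)$. Also $Z_s=\int_\varepsilon^s\dot Z_r\,dr$, and both $Z_s(z)$ and $\dot Z_s(z)$ depend only on $\xi$ in $B(z,s)$.

By the *stationary model* we mean the same constructions with $\theta=1$ and with $\vartheta$ and $\mathbf 1$ replaced by $1$. Let $\Gamma_L$ be the covariance of $Z_L$ in the stationary model.

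**Lemma 4.** *For $p\ge N$ and $s\in(\varepsilon,L]\setminus\{2\varepsilon\}$,*
$$\mathbb E_p\|\dot Z_s\|_s\le C\sqrt p\,s^{-1},\qquad\mathbb E_p\|Z-Z_L\|_L\le C\sqrt p.\tag{2.6}$$
*Moreover, with $|z|$ denoting the distance to $0$ in $\mathbb M$,*
$$|\Gamma(z)|+|\Gamma_L(z)|\le C(|z|+\varepsilon)^{-1},\qquad|\Gamma-\Gamma_L|\le C/L.\tag{2.7}$$

*Proof.* Suppose that a centred Gaussian field $Y$ on $[-1,T+1]\times\mathbb T^3$ satisfies
$$\mathbb E_2Y(z)\le v,\qquad\mathbb E_2(Y(z)-Y(z'))\le v|z-z'|/\varepsilon.\tag{2.8}$$
Dudley's bound and Gaussian concentration then give $\mathbb E_p\|Y\|_\infty\le Cv(\sqrt N+\sqrt p)\le Cv\sqrt p$.

Put $\mathsf w_s(z)=(|z|+s)^{-3}(1+|z|)^{-10}$. Its periodisation has squared $L^2(\mathbb M)$-norm at most $C/s$. At each fixed time it has squared $L^2(\mathbb T^3)$-norm at most $Cs^{-3}$.

Use a smooth cutoff at scale $s$ to write $\rho_\varepsilon=\rho'+\rho''$, where $\rho'$ is supported in $|x|_\infty\le s/8$ and $\rho''$ vanishes for $|x|_\infty\le s/16$. Every Schwartz seminorm of $s^3\rho''(s\,\cdot)$ is $O((\varepsilon/s)^3)$. The corresponding decomposition $\mathcal K=\mathcal K'+\mathcal K''$ therefore satisfies
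$$|\partial^k\mathcal K'|\le C_ks^{-[k]}\mathsf w_s\ \text{ on }\{|z|\ge s/4\},\qquad|\partial^k\mathcal K''|\le C_k(\varepsilon/s)^3s^{-[k]}\mathsf w_s\ \text{ on }\{t>0\}.$$
The first bound follows from (2.4). The second is the usual bound for the heat flow of a Schwartz function. For the same reason, $|\partial^k\mathcal K|\le C_k\varepsilon^{-[k]}\mathsf w_\varepsilon$ on $\{t>0\}$.

Let $\eta=s\dot\chi_s$ with $s>2\varepsilon$, or let $\eta=1-\chi_L$ and $s=L$. In both cases $\eta$ vanishes on $B(0,s/4)$.

- The field $\partial^k(\eta\mathcal K')*\xi^\theta$ satisfies (2.8) with $v=C_ks^{-1/2-[k]}$.
- The field $(\eta\mathcal K'')*\xi^\theta$ satisfies (2.8) with $v=Cs^{-1/2}(\varepsilon/s)^3$. The jump of its kernel at $t=0$ adds at most $Cv^2|t-t'|/s^2$ to the variance of an increment, which (2.8) permits.

These two fields give the decomposition required in $\|\cdot\|_s$. For $s<2\varepsilon$, the whole field $s\dot Z_s$ satisfies (2.8) with $v=C\varepsilon^{-1/2}$, and we take it as the rough part. This proves (2.6).

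Finally, $|\mathcal K|\le C\mathsf w_\varepsilon$ and $|(1-\chi_L)\mathcal K|\le C\mathsf w_L$. For $\varepsilon\le s\le 1$, the convolution on $\mathbb M$ of the periodisations of $\mathsf w_s$ and $\mathsf w_\varepsilon$ is at most $C(|z|+s)^{-1}$. This gives (2.7). ∎

## 3. The averaging lemma

For $m\le4$, the first bound in (2.3) loses a power of $\ell/s$. For a local random operator whose mean vanishes to sufficient order, this loss can be replaced by a fixed power of $N$. Expectations of operators are always taken with deterministic arguments.

**Lemma 5.** *Let $m\le4$, $s\in[\varepsilon,L]$ and $N\le p\le6N^2$. Let $Q$ be a random $m$-linear map with the following properties.*

(i) *$Q(\phi_1,\dots,\phi_m)(z)$ vanishes for $t\notin[0,T]$. It depends only on the restrictions of $\xi$ and the $\phi_i$ to $B(z,Ns)$.*

(ii) *If $m$ is even, then $\mathbb EQ=0$.*

(iii) *If $m$ is odd and $B(z,Ns)\subset[0,T]\times\mathbb T^3$, then $\mathbb EQ(\phi_1,\dots,\phi_m)(z)=0$ whenever, on this ball, one $\phi_i$ is an affine function of $x$ alone and the others are constant.*

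*Then*
$$\mathbb E_p\sup_{s\le\ell\le L}|Q|_\ell\le N^{54}\,\mathbb E_p|Q|_s .$$

*Proof.* Put $M=\mathbb E_p|Q|_s$, and write $\phi=(\phi_1,\dots,\phi_m)$.

**Step 1: discretisation.** By (2.1) and (2.2),
$$\sup_{s\le\ell\le L}|Q|_\ell\le|Q|_s+C\max_{\sigma=2^js\le L,\ j\ge0}\ \sup_{\|\phi_i\|_\sigma\le1}\sigma^{5/2}[Q(\phi)]_\sigma .$$
In the definition of $[\,\cdot\,]_\sigma$ we may restrict $\tau$ to $\varepsilon^3\mathbb Z\cap[0,T+1]$. Since $\|Q(\phi)\|_\infty\le\varepsilon^{-5/2}|Q|_s$, this changes the right side by at most $C|Q|_s$. Every relevant test function is supported in some $B_0=B(z_0,2\sigma)$, with $z_0$ in a $\sigma$-net of $[-1,T+1]\times\mathbb T^3$.

There are at most $CN\varepsilon^{-8}\le e^{9N}$ triples $(\sigma,\tau,z_0)$. As $p\ge N$, the maximum over them costs a factor of at most $e^9$ in $\mathbb E_p$. So we fix a triple, and it suffices to show that $\mathbb E_pA\le CN^{107/2}M$, where
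$$A=\sup\Big\{\sigma^{-5/2}\Big|\int_{t\le\tau}Q(\phi)\psi\Big|:\ \|\phi_i\|_\sigma\le1,\ \|\psi\|_{C_\sigma}\le1,\ \operatorname{supp}\psi\subset B_0\Big\}.$$
Put $r=s/\sigma\le1$.

**Step 2: smoothing.** Fix a smooth even kernel supported in $B(0,1)$, with integral $1$ and with vanishing moments for $|k|=1,2$. Let $S$ be convolution with its parabolic rescaling to scale $s$. Then
$$\|S\psi\|_{C_s}\le C\|\psi\|_\infty,\qquad\|\psi-S\psi\|_{C_s}\le Cr^3\|\psi\|_{C_\sigma}.$$
The second bound is immediate for derivatives of order $3$ to $5$. For lower orders it follows from Taylor's formula.

If $\|\phi_i\|_\sigma\le1$, write $\phi_i=\phi_i'+\phi_i''$ with $\|\phi_i'\|_{C_\sigma}\le2\sigma^{-1/2}$ and $\|\phi_i''\|_\infty\le2\sigma^{-1/2}(\varepsilon/\sigma)^3$. Then
$$\|\phi_i\|_s+\|S\phi_i'\|_s\le C,\qquad\|\phi_i-S\phi_i'\|_s\le Cr^3.$$
By multilinearity and (2.1), replacing each $\phi_i$ by $S\phi_i'$ and $\psi$ by $S\psi$ changes the quantity in the definition of $A$ by at most
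$$C\sigma^{5/2}s^{-5/2}r^3|Q|_s\le C|Q|_s.$$

Define $\widetilde Q(\phi)=S\big(1_{t\le\tau}\,Q(S\phi_1,\dots,S\phi_m)\big)$. Its value at $z$ depends only on $\xi$ and $\phi$ in $B(z,R)$, where $R=2Ns$. Moreover
$$\|\widetilde Q(\phi)\|_\infty\le Cs^{(m-5)/2}|Q|_s\prod_i\|\phi_i\|_\infty .\tag{3.1}$$
We have shown that $A\le C|Q|_s+C\sigma^{(5-m)/2}A'$, where
$$A'=\sup\Big\{\sigma^{-5}\Big|\int\widetilde Q(\phi)\psi\Big|:\ \|\phi_i\|_{C_\sigma}\le1,\ \|\psi\|_{C_\sigma}\le1,\ \operatorname{supp}\psi\subset B_0\Big\}.$$
With $M'=s^{(m-5)/2}M$, it remains to prove
$$\mathbb E_pA'\le CN^{107/2}r^{(5-m)/2}M'.\tag{3.2}$$
We treat $\widetilde Q-\mathbb E\widetilde Q$ and $\mathbb E\widetilde Q$ separately.

**Step 3: the fluctuation.** Only the values of the $\phi_i$ on $D=B(z_0,3N\sigma)$ matter. Multiply $\phi_i$ by a smooth cutoff equal to $1$ on $D$, and expand it in a real Fourier series on the box $B(z_0,4N\sigma)$. Since $\|\phi_i\|_{C_{4N\sigma}}\le CN^{10}$, we obtain
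$$\phi_i=\sum_{k\in\mathbb Z^4}\hat\phi_{i,k}e_k\ \text{ on }D,\qquad|\hat\phi_{i,k}|\le CN^{10}(1+|k|)^{-5}.$$
Here the $e_k$ are deterministic continuous functions bounded by $1$, and they do not depend on $\phi_i$. We expand $\psi$ in the same way. The contribution of $\widetilde Q-\mathbb E\widetilde Q$ to $A'$ is then at most
$$CN^{50}\sum_{k_0,\dots,k_m}\prod_{i=0}^m(1+|k_i|)^{-5}\ \sigma^{-5}\Big|\int_{B_0}e_{k_0}\,(\widetilde Q-\mathbb E\widetilde Q)(e_{k_1},\dots,e_{k_m})\Big|.$$

Each integrand $Y(z)$ is centred, depends only on $\xi$ in $B(z,R)$, and satisfies $\mathbb E_pY(z)\le CM'$ by (3.1). Cut $B_0$ into cells $B_j$ along a parabolic grid of mesh $R$. The cells fall into a bounded number of classes, within each of which the variables $\int_{B_j}Y$ are independent. The Marcinkiewicz–Zygmund inequality gives
$$\mathbb E_p\int_{B_0}Y\le C\sqrt p\,M'\Big(\sum_j|B_j|^2\Big)^{1/2}\le C\sqrt p\,M'(R\sigma)^{5/2}.$$
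The weights $(1+|k|)^{-5}$ are summable on $\mathbb Z^4$, and $\sqrt p\le CN$. Hence the fluctuation contributes at most $CN^{50+1+5/2}r^{5/2}M'$ to $\mathbb E_pA'$. This is within the bound (3.2).

**Step 4: the mean.** By (ii) we may assume $m\in\{1,3\}$. Put $T'=\min(T,\tau)$. By locality and (3.1),
$$|\mathbb E\widetilde Q(\phi)(z)|\le CM'\prod_i\sup_{B(z,R)}|\phi_i|.$$

Suppose first that $B(z,R)\subset[0,T']\times\mathbb T^3$. On this ball, write $\phi_i$ as the sum of $\phi_i(z)$, a term linear in space of size $O(Nr)$, and a remainder of size $O(N^2r^2)$. Since $S$ preserves affine functions, (iii) removes the term with only constant arguments. It also removes the terms with one linear argument and otherwise constant arguments. All remaining terms are bounded by $CN^6r^2M'$.

At any other point $z$, either $\widetilde Q(\phi)(z)=0$, or $t$ is within $R^2$ of $0$ or $T'$. The latter points occupy a fraction at most $CN^2r^2$ of $B_0$.

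So the mean contributes at most $CN^6r^2M'$ to $A'$. Since $m\ge1$, we have $r^2\le r^{(5-m)/2}$, and (3.2) follows. ∎

## 4. The effective force to order $N$

### 4.1 Definition and flow equation

In this section $\mathbf g=(\mu,\lambda,\nu)$ are formal variables. For $\mathbf n\in\mathbb N_0^3\setminus\{0\}$ put
$$\mathbf g^{\mathbf n}=\mu^{n_1}\lambda^{n_2}\nu^{n_3},\qquad|\mathbf n|=n_1+n_2+n_3,\qquad d(\mathbf n)=n_2+2n_3.$$
With coefficients $a_j,b_j,c_j$ to be chosen, let
$$P(u)=-\mu H_5(u)-(\lambda+a(\mu))H_3(u)+(\nu-b(\mu)-\lambda c(\mu))u=\sum_{\mathbf n}\mathbf g^{\mathbf n}P^{\mathbf n}(u).$$
Let $P^{\mathbf n,m}$ be the coefficient of $u^m$ in $P^{\mathbf n}$.

Since $P$ has no term of order zero in $\mathbf g$, the equation
$$V_s(\phi)=\mathbf 1\,P\big(\phi+Z_s+G_s*V_s(\phi)\big)\tag{4.1}$$
defines recursively a unique formal series $V_s=\sum_{\mathbf n}\mathbf g^{\mathbf n}V^{\mathbf n}_s$. Write
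$$V_s^{\mathbf n}(\phi)=\sum_mV_s^{\mathbf n,m}(\phi,\dots,\phi),$$
with $V_s^{\mathbf n,m}$ symmetric and $m$-linear. Each of these maps is a finite sum of iterated integrals of polynomials in $Z_s$, so all its moments are finite. At the initial scale, $V_\varepsilon^{\mathbf n,m}=P^{\mathbf n,m}\Pi_m$.

Induction on $|\mathbf n|$ in (4.1) gives three properties.

- **Degree.** $V_s^{\mathbf n,m}=0$ unless $m\le4n_1+2n_2+1$, because the same is true of $P^{\mathbf n,m}$.
- **Locality.** $V^{\mathbf n}_s(\phi)(z)$ depends only on $\phi+Z_s$ in $B(z,(|\mathbf n|-1)s)$.
- **Parity.** Replacing $\xi$ by $-\xi$ multiplies $V_s^{\mathbf n,m}$ by $(-1)^{m+1}$, because $P$ is odd.

The flow equation is
$$\partial_sV_s(\phi)=DV_s(\phi)\big[\dot Z_s+\dot G_s*V_s(\phi)\big].\tag{4.2}$$
To prove it, let $u$ be the argument of $P$ in (4.1). Both sides of (4.2) solve
$$Y=\mathbf 1P'(u)\big(\dot Z_s+\dot G_s*V_s(\phi)+G_s*Y\big),$$
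and this equation has only one formal solution.

Thus $Q_s^{\mathbf n,m}:=\partial_sV_s^{\mathbf n,m}$ is the symmetrisation of
$$(m+1)V_s^{\mathbf n,m+1}(\dot Z_s,\cdot)+\sum_{\substack{\mathbf n'+\mathbf n''=\mathbf n\\m'+m''=m}}(m'+1)\,V_s^{\mathbf n',m'+1}\big(\dot G_s*V_s^{\mathbf n'',m''}(\cdot),\,\cdot\big).\tag{4.3}$$
For $|\mathbf n|\le N$, the map $Q_s^{\mathbf n,m}$ has properties (i) and (ii) of Lemma 5. If $B(z,Ns)\subset[0,T]\times\mathbb T^3$, its value at $z$ is the same as in the stationary model.

### 4.2 The counterterms

Put
$$\omega=\omega(\mathbf n,m)=d(\mathbf n)+\frac{m-5}2.$$
Let $\bar V_s^{\mathbf n,m}=\mathbb EV_s^{\mathbf n,m}(1,\dots,1)$, computed in the stationary model. This is a constant, and it vanishes for even $m$. The pairs $(\mathbf n,m)$ with $m$ odd and $\omega<0$ are
$$((j,0,0),3),\qquad((j,0,0),1),\qquad((j-1,1,0),1),\qquad j\ge1.\tag{4.4}$$

Let $\delta=\Gamma(0)-\Gamma_L(0)$, so that $|\delta|\le C/L$ by (2.7). For a constant $u$, in the stationary model, $\mathbb EH_k(u+Z_L)=H_k(u;\delta)$. By (4.1),
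$$\sum_m\bar V_L^{\mathbf n,m}u^m=\mathbb EP^{\mathbf n}(u+Z_L)+\big(\text{terms involving only }P^{\mathbf n'}\text{ with }|\mathbf n'|<|\mathbf n|\big).$$
Hence, successively for $j=2,\dots,N$, there is a unique choice of $a_j,b_j,c_{j-1}$ for which $\bar V_L^{\mathbf n,m}=0$ for the three pairs (4.4). **This defines the polynomials of Theorem 1.** The cutoff $\chi$ being fixed, they depend only on $\varepsilon$ and $f$.

For $j=1$, the three values of $\bar V_L^{\mathbf n,m}$ are $10\delta$, $-15\delta^2$ and $3\delta$. Therefore
$$|\bar V_L^{\mathbf n,m}|\le CL^\omega\qquad\text{whenever }\omega<0\text{ and }|\mathbf n|\le N.\tag{4.5}$$

### 4.3 Bounds at all orders up to $N$

**Proposition 6.** *Let $1\le|\mathbf n|\le N$ and $0\le m\le4n_1+2n_2+1$. Put $\beta=6|\mathbf n|-m$ and $p=6N^2/\beta$. Then*
$$\mathbb E_p\sup_{\varepsilon\le\ell\le L}\ell^{-d(\mathbf n)}|V_\ell^{\mathbf n,m}|_\ell\le K^\beta,\qquad|P^{\mathbf n,m}|\le K^\beta\varepsilon^\omega .$$

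*Proof.* We have $1\le\beta\le6N$, so $N\le p\le6N^2$. We argue by induction on $\beta$. Write $d=d(\mathbf n)$, and drop the superscripts $(\mathbf n,m)$ on $V$, $\bar V$ and $Q$.

In the first term of (4.3), the coefficient $V^{\mathbf n,m+1}_s$ has index $\beta-1$. In each term of the sum, the indices of the two coefficients are positive and add up to $\beta-1$. When $\beta=1$, all terms vanish by the degree bound. There are at most $CN^4$ terms, each with a prefactor at most $CN$.

Apply Hölder's inequality, the induction hypothesis, Lemma 3, and (2.6) with exponent $6N^2$. This gives
$$\mathbb E_p|Q_s|_s\le Ms^{d-1},\qquad M=CN^5K^{\beta-1}.\tag{4.6}$$

*Case $\omega\ge0$.* Here $P^{\mathbf n,m}=0$, except for the coefficients of $\mu u^5$, $\lambda u^3$ and $\nu u$. These equal $\pm1$ and have $\omega=0$. By (2.3), $\ell^{-d}|V_\varepsilon|_\ell\le C$, and for $s\le\ell$,
$$\ell^{-d}|Q_s|_\ell\le C(s/\ell)^\omega s^{-d}|Q_s|_s\le Cs^{-d}|Q_s|_s.$$
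Now use $V_\ell=V_\varepsilon+\int_\varepsilon^\ell Q_s\,ds$ and $\int_\varepsilon^Lds/s\le N$. The required moment is at most $CNM\le K^\beta$.

*Case $\omega<0$.* Here $m\le4$ and $\omega\le-1/2$. Let $q_s=\partial_s\bar V_s$. It equals $\mathbb EQ_s(1,\dots,1)(z)$ whenever $B(z,Ns)\subset[0,T]\times\mathbb T^3$. Test this identity against a bump function at scale $s$ near time $T/2$. Since $\|1\|_s\le s^{1/2}$, (4.6) gives
$$|q_s|\le Cs^{(m-5)/2}\,\mathbb E|Q_s|_s\le CMs^{\omega-1}.$$
Integrating downwards from $L$ and using (4.5), we get
$$|\bar V_\ell|\le CM\ell^\omega\qquad(\varepsilon\le\ell\le L).\tag{4.7}$$
As $\bar V_\varepsilon=P^{\mathbf n,m}$, this proves the bound on $P^{\mathbf n,m}$.

Put $\widehat Q_s=Q_s-q_s\Pi_m$. By (2.3), $\mathbb E_p|\widehat Q_s|_s\le CMs^{d-1}$. The map $\widehat Q_s$ has properties (i) and (ii) of Lemma 5.

It also has property (iii). Its mean vanishes on constants by the choice of $q_s$. Its mean vanishes when one argument is linear in space and zero at $z$, and the others are constant, because the law of the stationary model is invariant under spatial reflection through $z$.

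Finally,
$$V_\ell=\bar V_\ell\,\Pi_m+\int_\varepsilon^\ell\widehat Q_s\,ds.$$
By (4.7), (2.3) and Lemma 5, the required moment is at most
$$CM+\int_\varepsilon^Ls^{-d}\,\mathbb E_p\sup_{s\le\ell\le L}|\widehat Q_s|_\ell\,ds\le CN^{55}M\le CN^{60}K^{\beta-1}\le K^\beta.\qquad∎$$

The three coefficients corresponding to (4.4) are $-a_j$, $3\Gamma(0)a_j-b_j$ and $-c_{j-1}$. Since $\Gamma(0)\le C/\varepsilon$, the proposition gives
$$|a_j|\le K^{6j}\varepsilon^{-1},\qquad|b_j|\le K^{6j}\varepsilon^{-2},\qquad|c_j|\le K^{6j+6}\varepsilon^{-1}.\tag{4.8}$$

## 5. Proof of Theorem 1

We now give the formal variables the values
$$\mathbf g=(\mu,\lambda_\varepsilon,\nu),\qquad\nu=1+\kappa_\varepsilon-9\lambda_\varepsilon^2I_2.$$
By (2.7), $|\nu|\le CN$. Equation (1.4) becomes $\mathcal Lu_\varepsilon=P(u_\varepsilon)+\xi_\varepsilon$. Put $P_0(u)=-\lambda_\varepsilon H_3(u)+\nu u$, and let $\Phi$ be the limit named in the theorem.

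### Step 1: two cubic solutions and a good event

Mollify $v_\varepsilon$ with a smooth probability density supported in $|x|\le1/N$, obtained by rescaling a fixed one. Add $\pm o_\varepsilon$, and call the result $y_0^\pm$. Then $y_0^-\le v_\varepsilon\le y_0^+$, and $y_0^\pm\to v_0$ in probability in $\mathcal C^{-\gamma}$.

Let $h^\pm=\pm1/N$, and let $w^\pm$ solve
$$\mathcal Lw^\pm=P_0(w^\pm)+h^\pm+\xi_\varepsilon,\qquad w^\pm(0)=\theta X_\varepsilon(0)+y_0^\pm .$$
By Theorem A, both $w^+$ and $w^-$ converge to $\Phi$ in probability in $C([0,T];\mathcal C^{-\gamma})$. For $t\ge0$ put
$$y^\pm(t)=e^{t(\Delta-1)}y_0^\pm+h^\pm(1-e^{-t}).$$

Let $\Omega_\varepsilon$ be the event on which the following three bounds hold:

(a) $|V_s^{\mathbf n,m}|_s\le K^{7|\mathbf n|}s^{d(\mathbf n)}$ for all $s\in[\varepsilon,L]$, all $|\mathbf n|\le N$ and all $m$;

(b) $\|Z-Z_s\|_s\le N^2$ for all $s\in[\varepsilon,L]$;

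(c) $o_\varepsilon+\|v_\varepsilon\|_{-\gamma}+\sup_{0\le t\le T}\|(w^\pm-Z-y^\pm)(t)\|_{-\gamma}\le N$ for both signs.

By Proposition 6 and Markov's inequality, (a) fails with probability at most $CN^4/K$. For (b), we have
$$\|Z-Z_s\|_s\le\|Z-Z_L\|_L+\int_\varepsilon^L\|\dot Z_r\|_r\,dr,$$
and by (2.6) the right side has expectation at most $CN^{3/2}$. The quantities in (c) are bounded in probability. Indeed, $w^\pm$, $y^\pm$ and $Z=X_\varepsilon-(1-\theta)e^{t(\Delta-1)}X_\varepsilon(0)$ all converge in $C([0,T];\mathcal C^{-\gamma})$. Hence $\mathbb P(\Omega_\varepsilon)\to1$.

From now on we work pathwise on $\Omega_\varepsilon$. In Steps 2–4 we fix a sign and omit it.

### Step 2: the large-scale part of the cubic solution

By (c), $\|\partial_x^ky_0\|_\infty\le C_kN^{2+|k|}$. We can therefore extend $y$ to negative times, by higher-order reflection, so that $\|y\|_{C_1}\le CN^{12}$. Put
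$$F=\mathbf 1P_0(w),\qquad\phi_s=y+(Z-Z_s)+(G-G_s)*F .$$
By Duhamel's formula,
$$w=\phi_s+Z_s+G_s*F\qquad\text{on }[0,T]\times\mathbb T^3.\tag{5.1}$$
We claim that
$$\|\phi_s\|_s\le s^{-1/4}\qquad(\varepsilon\le s\le L).\tag{5.2}$$

The function $G*F$ vanishes for $t\le0$, equals $w-Z-y$ on $[0,T]$, and evolves freely afterwards. So (c) gives $\sup_t\|(G*F)(t)\|_{-\gamma}\le N$. For $s\ge2\varepsilon$, (2.5) then yields
$$\|(G-G_s)*F\|_{C_s}=\|J_s*G*F\|_{C_s}\le CNs^{-\gamma}.$$

For $s<2\varepsilon$ we use a sup-norm bound. By (b), $\|Z\|_\infty\le N^2\varepsilon^{-1/2}$. Also, $P_0(u)+h$ has the sign of $-u$ when $|u|\ge C\varepsilon^{-1/2}$. The maximum principle for $w-Z$ therefore gives $|w-Z|\le CN^2\varepsilon^{-1/2}$ on $[0,T]$, and hence $\|G*F\|_\infty\le CN^2\varepsilon^{-1/2}$. Now $(G-G_s)*F$ is a convex combination of $G*F$ and $J_{2\varepsilon}*G*F$, so $\|(G-G_s)*F\|_s\le CN^2$.

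In both cases $\|\phi_s\|_s\le CN^{12}s^{1/2-\gamma}$. This proves (5.2), since $\gamma<2/3$ and $CN^{12}\le L^{-1/12}$.

Define
$$\varrho_{\mathbf n}(s)=(K^8|\mu|/s)^{n_1}\,(K^8s^{1/2})^{n_2+n_3}.$$
Combine (a), (5.2), the degree bound $m\le4n_1+2n_2+1$, and $|\lambda_\varepsilon|+|\nu|\le CN$. For $|\mathbf n|\le N$ this gives
$$|\mathbf g^{\mathbf n}V_s^{\mathbf n}(\phi_s)|_s\le s^{-1/4}\varrho_{\mathbf n}(s),\qquad|\mathbf g^{\mathbf n}DV_s^{\mathbf n}(\phi_s)[\psi]|_s\le\varrho_{\mathbf n}(s)\|\psi\|_s .\tag{5.3}$$
The sum over $m$ and the powers of $CN$ have been absorbed in the change from $K^7$ to $K^8$. Since $K^8=L^{-1/5}$ and $|\mu|\le L^6$,
$$K^8s^{1/2}\le s^{3/10},\qquad K^8|\mu|/L\le L^{24/5}.\tag{5.4}$$

### Step 3: the cubic force is close to the effective quintic force

Put
$$U=\sum_{|\mathbf n|\le N}\mathbf g^{\mathbf n}V_L^{\mathbf n}(\phi_L).$$
We show that
$$|U-F|_L\le L^4.\tag{5.5}$$

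Let $W_s=\sum_{|\mathbf n|\le N,\ n_1=0}\mathbf g^{\mathbf n}V_s^{\mathbf n}$, and let $\mathcal R_s=F-W_s(\phi_s)$. By (5.1), $\mathcal R_\varepsilon=0$. We have $\partial_s\phi_s=-\dot Z_s-\dot G_s*F$, so (4.2) gives
$$\partial_s\mathcal R_s=DW_s(\phi_s)[\dot G_s*\mathcal R_s]+E_s,$$
where
$$E_s=\sum_{\substack{n_1'=n_1''=0\\|\mathbf n'|,|\mathbf n''|\le N<|\mathbf n'|+|\mathbf n''|}}\mathbf g^{\mathbf n'+\mathbf n''}DV_s^{\mathbf n'}(\phi_s)\big[\dot G_s*V_s^{\mathbf n''}(\phi_s)\big].$$
The differentiation is legitimate because $s\mapsto Z_s$ is absolutely continuous in the sup norm and $s\mapsto G_s$ is Lipschitz in $L^1$.

By Lemma 3, (5.3) and (5.4),
$$|E_s|_s\le Cs^{-5/4}\sum_{k>N}(k+1)^3s^{3k/10}\le s^5,\qquad|DW_s(\phi_s)[\dot G_s*\mathcal R_s]|_s\le Cs^{-7/10}|\mathcal R_s|_s .$$
By (2.2), the bounded function $\mathfrak r(\ell)=\ell^{-5/2}|\mathcal R_\ell|_\ell$ therefore satisfies
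$$\mathfrak r(\ell)\le C\int_\varepsilon^\ell\big(s^{5/2}+s^{-7/10}\mathfrak r(s)\big)\,ds .$$
Gronwall's lemma gives $|\mathcal R_L|_L\le CL^6$.

The difference $U-W_L(\phi_L)$ contains only terms with $n_1\ge1$. By (5.3) and (5.4), its $|\cdot|_L$-norm is at most $CL^{24/5-1/4}$. These two bounds prove (5.5).

### Step 4: an approximate solution of the quintic equation

On $[0,T]\times\mathbb T^3$ define
$$\bar u=w+G_L*(U-F)=\phi_L+Z_L+G_L*U.$$
The second equality is (5.1). Both $G_L$ and $U-F$ are supported in $\{t\ge0\}$, so $\bar u(0)=w(0)$. By the definition of $J_L$,
$$\mathcal L\bar u=U+h+\xi_\varepsilon-J_L*(U-F).$$
Lemma 3 and (5.5) give
$$\|J_L*(U-F)\|_\infty+\sup_{0\le t\le T}\|\bar u(t)-w(t)\|_{-\gamma}\le CL^{3/2}.\tag{5.6}$$

It remains to compare $U$ with $P(\bar u)$. For $\zeta\in\mathbb C$ put
$$U_\zeta=\sum_{|\mathbf n|\le N}\zeta^{|\mathbf n|}\mathbf g^{\mathbf n}V_L^{\mathbf n}(\phi_L),\qquad P_\zeta=\sum_{\mathbf n}\zeta^{|\mathbf n|}\mathbf g^{\mathbf n}P^{\mathbf n}.$$
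Fix $z\in[0,T]\times\mathbb T^3$. By (4.1), the polynomial
$$\Psi(\zeta)=U_\zeta(z)-P_\zeta\big((\phi_L+Z_L+G_L*U_\zeta)(z)\big)$$
has a zero of order at least $N+1$ at $\zeta=0$. For $|\zeta|\le N$ we have the following crude bounds.

- $\|U_\zeta\|_\infty\le\varepsilon^{-5/2}L^{-1/4}\sum_{\mathbf n}N^{|\mathbf n|}\varrho_{\mathbf n}(L)\le\varepsilon^{-3}$, by (5.3) and (5.4).
- $\|\phi_L\|_\infty+\|Z_L\|_\infty\le\varepsilon^{-3}$, by (5.2) and (b). Also $\|G_L\|_{L^1}\le1$.
- The coefficients of $P_\zeta$ are at most $\varepsilon^{-3}$. Indeed, $|P^{\mathbf n,m}|\le K^{6|\mathbf n|}\varepsilon^{-2}$, only indices with $n_2+n_3\le1$ occur in $P$, and $NK^6|\mu|\le\frac12$.

Thus $|\Psi|\le C\varepsilon^{-18}\le Ce^{18N}$ on the disc $|\zeta|\le N$. By the Schwarz lemma,
$$|U(z)-P(\bar u(z))|=|\Psi(1)|\le Ce^{18N}N^{-N}\le L.$$

### Step 5: comparison

We have constructed continuous functions $\bar u^\pm$ on $[0,T]\times\mathbb T^3$ such that, in the mild sense,
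$$\mathcal L\bar u^\pm=P(\bar u^\pm)+\xi_\varepsilon\pm\frac1N+\mathcal E^\pm,\qquad\|\mathcal E^\pm\|_\infty\le2L<\frac1N.$$
Their initial values satisfy $\bar u^-(0)\le u_\varepsilon(0)\le\bar u^+(0)$.

Take any interval $[0,T']\subset[0,T]$ on which $u_\varepsilon$ exists. The difference $Y=\pm(\bar u^\pm-u_\varepsilon)$ satisfies $\mathcal LY=BY+g$, with $B$ bounded, $g\ge0$ bounded, and $Y(0)\ge0$. The maximum principle gives $Y\ge0$. Hence
$$\bar u^-\le u_\varepsilon\le\bar u^+.$$
In particular $u_\varepsilon$ remains bounded, so it exists on all of $[0,T]$.

The heat semigroup preserves order. Using this and (5.6), on $\Omega_\varepsilon$ we get
$$\sup_{t\le T}\|u_\varepsilon-\Phi\|_{-\gamma}\le\max_\pm\sup_{t\le T}\|\bar u^\pm-\Phi\|_{-\gamma}\le CL^{3/2}+\max_\pm\sup_{t\le T}\|w^\pm-\Phi\|_{-\gamma}.$$
The right side tends to zero in probability, and $\mathbb P(\Omega_\varepsilon)\to1$. This proves Theorem 1. ∎

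## 6. Proof of Corollary 2

In each case we rewrite the equation as (1.4), with parameters $\lambda'_\varepsilon,\kappa'_\varepsilon$ that have the required limits.

**Part 1.** Let $\hat a,\hat b,\hat c$ be the omitted parts of $a(\mu),b(\mu),c(\mu)$. By (4.8), for some $\eta=\eta(\alpha)>0$,
$$|\hat a|+|\hat c|=O(\varepsilon^{1+\eta}),\qquad|\hat b|=O(\varepsilon^\eta),\qquad|c(\mu)|=O(\varepsilon^{-1}).$$
The truncated equation is (1.4) with
$$\lambda'_\varepsilon=\lambda_\varepsilon-\hat a,\qquad\kappa'_\varepsilon=\kappa_\varepsilon+9(\lambda_\varepsilon'^2-\lambda_\varepsilon^2)I_2+\hat b+\lambda_\varepsilon\hat c-\hat a\,c(\mu).$$
Since $I_2=O(N)$, these converge to $\lambda$ and $\kappa$.

**Part 2.** We first compute $a_2,b_2,c_1$. Write $\widetilde O(x)$ for a quantity bounded by $N^Cx$. Put $I_{k,L}=k!\int G_L\Gamma_L^k$. By (2.4) and (2.7),
$$I_{k,L}=\widetilde O(1)\quad(k\le2),\qquad I_{3,L}=O(\varepsilon^{-1}).$$
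For $k=3,4$, the same bounds give
$$|I_k-I_{k,L}|\le CL^{-3}+CL^{-1}\int_{|z|\le L}|z|^{-3}(|z|+\varepsilon)^{1-k}\,dz=\widetilde O(\varepsilon^{3-k}).$$

In the stationary model, for a constant $u$, the binomial formula for Hermite polynomials and their orthogonality give
$$\Lambda_{ij}(u):=\mathbb E\big[H_i(u+Z_L)\,G_L*H_j(u+Z_L)\big]=\sum_k\binom ik\binom jkH_{i-k}(u;\delta)H_{j-k}(u;\delta)\,I_{k,L}.$$
By (4.1),
$$\mathbb EV_L^{(2,0,0)}(u)=-a_2H_3(u;\delta)-b_2u+5\Lambda_{45}(u),$$
$$\mathbb EV_L^{(1,1,0)}(u)=-c_1u+5\Lambda_{43}(u)+3\Lambda_{25}(u).$$
By Section 4.2, the coefficients of $u^3$ and $u$ in the first line vanish, and so does the coefficient of $u$ in the second. Since $\delta=\widetilde O(1)$,
$$a_2=200I_3+\widetilde O(1),\qquad b_2=25I_4+\widetilde O(\varepsilon^{-1}),\qquad c_1=20I_3+\widetilde O(1).$$
With (4.8) and $\mu=\varepsilon^\alpha$, this gives
$$a(\mu)=\widetilde O(\varepsilon^{2\alpha-1}),\qquad c(\mu)=\widetilde O(\varepsilon^{\alpha-1}),$$
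$$b(\mu)-25\mu^2I_4=\widetilde O(\varepsilon^{2\alpha-1}+\varepsilon^{3\alpha-2}),\qquad c(\mu)-20\mu I_3=\widetilde O(\varepsilon^\alpha+\varepsilon^{2\alpha-1}).$$

Equation (1.2) is (1.4) with $\lambda'_\varepsilon=\lambda_\varepsilon-a(\mu)$ and
$$\kappa'_\varepsilon=9(\lambda_\varepsilon'^2-\lambda_\varepsilon^2)I_2+\big(b(\mu)-25\mu^2I_4\big)+\lambda_\varepsilon\big(c(\mu)-20\mu I_3\big)-a(\mu)c(\mu).$$
Thus $\kappa'_\varepsilon=\widetilde O(\varepsilon^\alpha+\varepsilon^{2\alpha-1}+\varepsilon^{3\alpha-2})$. For $\alpha>2/3$ we have $\lambda'_\varepsilon\to\lambda$ and $\kappa'_\varepsilon\to0$, and Theorem 1 applies. ∎

## References

[CC] R. Catellier, K. Chouk, *Paracontrolled distributions and the 3-dimensional stochastic quantization equation*, Ann. Probab. 46 (2018), 2621–2679.

[CK] Z. Chen, S. Kusuoka, *Convergence to the dynamical $\Phi^4_3$ model under a vanishing quintic perturbation I: a paracontrolled approach*, arXiv:2609.21552.

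[D] P. Duch, *Flow equation approach to singular stochastic PDEs*, arXiv:2109.11380.

[DGR] P. Duch, M. Gubinelli, P. Rinaldi, *Parabolic stochastic quantisation of the fractional $\Phi^4_3$ model in the full subcritical regime*, arXiv:2303.18112.

[DS] Y. Deng, H. Shen, *The four-dimensional Anderson model: a case study for critical SPDEs*, arXiv:2607.10105.

[EX] D. Erhard, W. Xu, *Weak universality of dynamical $\Phi^4_3$: polynomial potential and general smoothing mechanism*, Electron. J. Probab. 27 (2022), no. 112.

[FG] M. Furlan, M. Gubinelli, *Weak universality for a class of 3d stochastic reaction–diffusion models*, Probab. Theory Related Fields 173 (2019), 1099–1164.

[GR] S. Gabriel, T. Rosati, *Fluctuations in the weakly coupled 4D Anderson Hamiltonian*, arXiv:2602.22509.

[GT] S. Gabriel, M. Tempelmayr, *Weak universality for stochastic reaction-diffusion models with long-range correlated noise*, arXiv:2605.28677.

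[H] M. Hairer, *A theory of regularity structures*, Invent. Math. 198 (2014), 269–504.

[HX] M. Hairer, W. Xu, *Large-scale behavior of three-dimensional continuous phase coexistence models*, Comm. Pure Appl. Math. 71 (2018), 688–746.

[K] A. Kupiainen, *Renormalization group and stochastic PDEs*, Ann. Henri Poincaré 17 (2016), 497–535.

[MW] J.-C. Mourrat, H. Weber, *The dynamic $\Phi^4_3$ model comes down from infinity*, Comm. Math. Phys. 356 (2017), 673–753.

[P] J. Polchinski, *Renormalization and effective Lagrangians*, Nuclear Phys. B 231 (1984), 269–295.

[ZZ] R. Zhu, X. Zhu, *Weak universality of the dynamical $\Phi^4_3$ model on the whole space*, Potential Anal. 58 (2023), 295–330.
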